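\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{$4$-choosability of planar graphs without adjacent cycles of two given lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Planar graphs without $k$-cycles are known to be $4$-choosable for $3\le k\le 7$, and so are planar graphs without $i$-cycles adjacent to $j$-cycles for $3\le i<j\le 6$. We prove that the second statement holds whenever $3\le i<j\le 8$. In particular, every planar graph without $8$-cycles is $4$-choosable. We show more strongly that every non-$4$-choosable planar graph has a $7$-cycle and an $8$-cycle each of which is adjacent to cycles of all smaller lengths. For graphs not containing the Haj\'os graph, the same holds for DP-$4$-coloring.
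\end{abstract}

\maketitle

\section{Introduction}

List coloring, due to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}, asks for a proper coloring in which each vertex $v$ takes its color from a prescribed list $L(v)$. A graph is \emph{$k$-choosable} if such a coloring exists whenever every list has at least $k$ colors. Thomassen \cite{Tho} proved that planar graphs are $5$-choosable, and Voigt \cite{Voi} showed that they need not be $4$-choosable. This raises the question of which cycles a non-$4$-choosable planar graph must contain. In the next theorem, the case $k=3$ follows from Euler's formula. The cases $k=4,5,6,7$ are due to Lam, Xu and Liu \cite{LXL}, Wang and Lih \cite{WL}, Fijav\v{z} et al.\ \cite{FJMS}, and Farzad \cite{Far}, respectively.

\begin{theorem}\label{known1}
For $3\le k\le 7$, every planar graph without $k$-cycles is $4$-choosable.
\end{theorem}

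To our knowledge, no length has been added to this list since 2009. Later work has weakened the hypothesis for small lengths, often in the more general setting of Dvo\v{r}\'ak and Postle \cite{DP}.

\begin{definition}
A \emph{matching assignment} for a graph consists of a list $L(v)$ for each vertex $v$ and a matching between $L(u)$ and $L(v)$ for each edge $uv$. A coloring chooses a color from each list so that no two chosen colors are matched. The graph is \emph{DP-$k$-colorable} if a coloring exists whenever all lists have size at least $k$.
\end{definition}

Every DP-$k$-colorable graph is $k$-choosable. Two cycles are \emph{adjacent} if they have an edge in common. Planar graphs without $i$-cycles adjacent to $j$-cycles were shown to be DP-$4$-colorable by Kim and X.~Yu \cite{KY} for $(i,j)=(3,4)$, by Liu et al.\ \cite{LLNSY} for $(3,5)$ and $(3,6)$, and by Chen, Liu, Yu, Zhao and Zhou \cite{CLYZZ} for $(4,5)$ and $(4,6)$. For list coloring, all pairs $i<j\le6$ are covered by a result of Sittitrai and Nakprasit \cite{SN}.

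\begin{theorem}\label{known2}
Every planar graph without pairwise adjacent $3$-, $4$-, $5$- and $6$-cycles is $4$-choosable.
\end{theorem}

These hypotheses exclude most large clusters of triangles. For $j\ge7$ the clusters can be larger and can contain separating triangles; see \cite{Far} and Kim, Liu and Yu \cite{KLY}. In this paper we settle the nine pairs with $j\in\{7,8\}$ by a single argument.

\begin{theorem}\label{main1}
For $3\le i<j\le 8$, every planar graph without $i$-cycles adjacent to $j$-cycles is $4$-choosable.
\end{theorem}

\begin{corollary}\label{cor}
Every planar graph without $8$-cycles is $4$-choosable.
\end{corollary}

A \emph{sun}, or Haj\'os graph, consists of a triangle $x'y'z'$ and three \emph{ears} $x,y,z$ with neighborhoods $\{y',z'\}$, $\{x',z'\}$, $\{x',y'\}$, respectively. Our proof distinguishes list coloring from DP-coloring only at suns.

\begin{theorem}\label{main2}
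Let $j\in\{7,8\}$ and $3\le i<j$. Every planar graph without suns and without $i$-cycles adjacent to $j$-cycles is DP-$4$-colorable.
\end{theorem}

We do not prove the DP version for graphs that contain suns, and we do not claim that $8$ is best possible in Theorem~\ref{main1}.

The proof is by discharging. As in \cite{CLYZZ,Far,KLY}, charge is collected by clusters of faces, and as in \cite{KLY}, edges outside the clusters pass charge to their ends. The reducible configuration made of a $5$-face and a $3$-face comes from \cite{LXL}. We do not list the clusters. We bound their size and evaluate most of them by counting the vertices at which they attach to the rest of the graph. The clusters with only three such vertices need reducible configurations of unbounded size.

In Section~\ref{sec:pre} we state a stronger theorem and select a highly connected part of a minimal counterexample. Section~\ref{sec:isl} describes its clusters, and Section~\ref{sec:dis} completes the proof.

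\section{Preliminaries}\label{sec:pre}

All graphs are finite and simple. A $k$-vertex ($k^+$-vertex) has degree $k$ (at least $k$), and likewise for faces. Two faces are adjacent if they share an edge. A \emph{theta} is the union of three internally disjoint paths with the same ends, and a \emph{diamond} is $K_4$ minus an edge. A \emph{capped sun} is a sun together with a new vertex $w$ and the edges $xy,xz,xw$.

Call a $j$-cycle \emph{rich} if it is adjacent to an $i$-cycle for every $i$ with $3\le i<j$. We prove the following.

\begin{theorem}\label{strong}
Let $G$ be a planar graph that is not $4$-choosable, or that contains no sun and is not DP-$4$-colorable. Then $G$ has a rich $7$-cycle and a rich $8$-cycle.
\end{theorem}

The next lemma is due to Borodin \cite{Bor} and to Erd\H{o}s, Rubin and Taylor \cite{ERT} for list coloring. For DP-coloring, see \cite{BKP}.

\begin{lemma}\label{degree}
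A connected graph with $|L(v)|\ge d(v)$ for all $v$ is colorable, unless equality holds for all $v$ and every block is a cycle or a complete graph.
\end{lemma}

Let $G$ be a counterexample to Theorem~\ref{strong} with the fewest vertices, embedded in the sphere. Fix lists of size four (and matchings, in the DP case) for which $G$ has no coloring. Then $G$ is connected and has minimum degree at least $4$. By Lemma~\ref{degree}, the vertex set of a theta formed by $4$-vertices must induce $K_4$.

Finding both a rich $7$-cycle and a rich $8$-cycle in $G$ is a contradiction. In particular, no edge of $G$ is \emph{full}, that is, on cycles of all lengths $3,\dots,8$.

A \emph{handle} of a sun is a path that joins two ears and has no other vertex in the sun.

\begin{lemma}\label{handle}
For every sun in $G$ the following are true.
\begin{enumerate}[(a)]
\item No handle has length $3$, $4$ or $5$.
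\item Two ears joined by a handle of length at most $2$ are not joined by a handle of length $6$.
\item Handles of length $2$ between different pairs of ears have the same middle vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge $xz'$ lies on cycles of lengths $3,\dots,6$ in the sun, and on the paths $xz'y$, $xz'x'y$, $xz'y'x'y$ and $xz'y'zx'y$. So it is made full by an $x$--$y$ handle of length $3$, $4$ or $5$, and by two $x$--$y$ handles of lengths $2$ and $6$. It is also made full by handles $xwy$ and $yw'z$ with $w\ne w'$, using the $8$-cycle $xwyw'zx'y'z'$. If $xy$ is an edge, then it lies on cycles of lengths $3,\dots,6$. An $x$--$y$ handle $R$ of length $6$ then gives the rich cycles $R+xy$ and $R\cup xz'y$.
\end{proof}

A \emph{noose} is a simple closed curve that meets $G$ only in vertices, and its \emph{length} is the number of these vertices. A \emph{piece} is a closed disc that is bounded by a noose of length at most $3$ and has a vertex in its interior. We identify a piece with the subgraph drawn in it, and call the vertices on the noose its \emph{terminals}. If a piece has fewer than three terminals, we can \emph{promote} another vertex of its outer face to a terminal by moving the noose. A piece is \emph{small} if it has at most seven vertices.

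\begin{lemma}\label{small}
A small piece has three terminals. Apart from edges between terminals, it is a sun with terminals $x,y,z$ or a capped sun with terminals $y,z,w$. At most one coloring of its terminals fails to extend to its other vertices.
\end{lemma}

\begin{proof}
First suppose that there are three terminals. Add edges to obtain a triangulation whose outer triangle consists of the terminals. A triangulation on at most seven vertices is $K_4$, or has two nonadjacent $3$-vertices, or is one of three graphs: the octahedron, the octahedron with a $3$-vertex inserted in a face, and the pentagonal bipyramid. The non-terminals are $4^+$-vertices, so we have one of these three graphs.

In the octahedron, no edge at a non-terminal was added, so the piece is a sun. In the other two graphs, the non-terminals induce a diamond and have degrees $4,4,4,5$. Again no edge at a non-terminal was added, since $G$ has no induced diamond of $4$-vertices. The second graph gives a capped sun, and in the third the piece also contains a sun. So we may assume that we are in the list case.

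In the bipyramid, the non-terminals are a path $cde$ and a common neighbor $s$ of $c,d,e$. Color the rest of $G$, and retain $2,2,3,2$ available colors at $s,c,d,e$, respectively. A color $\alpha$ for $s$ fails to extend only if $c$ and $e$ have lists $\{\alpha,\beta\}$ and $\{\alpha,\gamma\}$ with $\beta\ne\gamma$. This cannot happen for both colors of $s$. So the bipyramid does not occur.

In a sun, colors $\alpha,\beta,\gamma$ on $x,y,z$ fail to extend only if they are distinct and there is a pair $P$ of other colors with
\[L(x')=P\cup\{\beta,\gamma\},\qquad L(y')=P\cup\{\alpha,\gamma\},\qquad L(z')=P\cup\{\alpha,\beta\}.\]
The lists then determine $\alpha,\beta,\gamma$. In a capped sun, failure requires that $y,z$ have colors $\beta,\gamma$ and that $L(x)$ consist of $\alpha,\beta,\gamma$ and the color of $w$. This again determines the coloring.

Finally, if there are fewer than three terminals, promote vertices until there are three. Color $G$ without the original non-terminals, and then color the promoted vertices one at a time. The last one has at least two choices, and one of them extends to $G$, a contradiction.
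\end{proof}

A piece is \emph{trivial} if it is obtained from a small piece by attaching at most one pendant edge at each terminal, the new end becoming the terminal. Trivial pieces have three terminals, so $G$ itself is a nontrivial piece. Let $H$ be a nontrivial piece with $|V(H)|+|E(H)|$ minimum and, subject to this, with as many terminals as possible.

\begin{lemma}\label{H}
$H$ is $2$-connected and has at least eight vertices. It has three terminals, and no two of them are adjacent in $H$.
\end{lemma}

\begin{proof}
Small pieces are trivial, so $|V(H)|\ge8$. If $H$ had fewer than three terminals, then promoting a vertex would make it trivial. The promoted vertex is not pendant, so deleting the pendant vertices would leave a small piece with at most two terminals, contrary to Lemma~\ref{small}.

Every terminal $t$ has degree at least $2$ in $H$. Otherwise, either $H-t$ is a piece with two terminals, or it is a trivial piece in which the neighbor of $t$ is a terminal of degree at least $3$. In the latter case $H$ is trivial.

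Suppose that $st$ is an edge between terminals. No smaller piece has at most two terminals, so $H-st$ is a piece. It therefore consists of a small piece $S$ and pendant edges. As $H$ is not trivial, $st$ lies on a path $R$ of length $2$ or $3$ outside $S$ that joins two terminals of $S$. If $S$ is a sun, then $R$ has length $2$ by Lemma~\ref{handle}(a). So $S\cup R$ is a small piece and $H$ is trivial. If $S$ is a capped sun, then the same lemma shows that $R$ does not end at $w$ (consider $R+wx$), and that $R$ joins $y$ to $z$ and has length $2$. By Lemma~\ref{handle}(c), $w$ is adjacent to neither $y$ nor $z$. So $w$ is a terminal of $H$ of degree $1$ or a non-terminal of degree $2$, a contradiction.

Finally, if $H$ were not $2$-connected, it would contain a smaller piece with at most two terminals.
\end{proof}

From now on we work in $H$, and all nooses lie in the disc of $H$. We call the terminals of $H$ \emph{anchors}. Every other vertex has the same degree in $H$ as in $G$. Let $D$ be the outer face of $H$, so $d(D)\ge6$. The anchors divide $D$ into three \emph{outer regions}, and the other faces of $H$ are \emph{inner}. No noose of length at most $2$ encloses a vertex, which gives the next lemma.

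\begin{lemma}\label{two}
If an inner face has two vertices in common with another inner face or with an outer region, then they are the ends of a common edge.
\end{lemma}

Inner $3$- and $4$-faces are \emph{short}, and all other faces, including $D$, are \emph{long}. An \emph{island} is the union of a maximal set of short faces that is connected under adjacency. A \emph{port} of an island $K$ is a vertex of $K$ that is an anchor or has an edge outside $K$. An island is \emph{special} if it contains a small piece, and \emph{plain} otherwise.

\begin{lemma}\label{special}
Every special island $K$ is of one of the following two kinds.
\begin{enumerate}[(a)]
\item $K$ is a small piece whose terminals are its ports, and every inner face adjacent to $K$ is an $8^+$-face. We call such an island a \emph{gadget}.
\item $K$ has four ports $x,y,z,w$. It consists of a sun, possibly the edges $xz$ and $yz$, and either a $4$-face $xz'yw$ or two $3$-faces $xz'y$ and $xyw$. The inner faces adjacent to $K$ are $7^+$-faces in the first case and $8^+$-faces in the second.
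\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subseteq K$ be a sun that is a piece. If $xy$ is an edge, then $xz'y$ bounds a face, and we let $g_{xy}$ be the face on the other side of $xy$. Otherwise let $g_{xy}$ be the face outside $S$ along $xz'y$. Define $g_{xz}$ and $g_{yz}$ similarly.

Suppose that $g_{xy}$ is inner. If it contained $z$, then $xz$ and $yz$ would be edges of $g_{xy}$ by Lemma~\ref{two}, and $S$ would lie in a piece with the single terminal $z$. So the rest of its boundary is a handle. By Lemma~\ref{handle}, $g_{xy}$ is an $8^+$-face or a short face with a handle $xwy$, and $w$ does not depend on the pair of ears. If none of the three faces is short, then (a) holds.

Otherwise, let $K'$ be the union of $S$, the $3$-faces given by edges between ears, and those of the three faces that are short. Let $g$ be any other inner face adjacent to $K'$. By symmetry, $g$ contains $xw$ and $g_{xy}$ is short. By Lemma~\ref{two}, $x$ is the only vertex of $g$ in $S$. So $g-xw+wy$ is a handle of length $d(g)$, and $d(g)\ge7$ by Lemma~\ref{handle}. If $xy$ is an edge, then $xw$ and $yw$ lie on cycles of lengths $3,\dots,7$. In this case $d(g)\ne7$, since otherwise the boundary of $g$ and the cycle $g-xw+wy+yx$ would be rich.

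Thus $K=K'$. If $x,y,z,w$ are all ports, then (b) holds. Otherwise $K$ is a small piece, hence a capped sun in which $xy$ is an edge, and (a) holds.
\end{proof}

Call an inner face \emph{plain} if it is a $5$-face, a $6$-face, or a face of a plain island.

\begin{lemma}\label{three}
The following are true.
\begin{enumerate}[(a)]
\item No noose of length at most $3$ that crosses a plain face encloses a vertex.
\item Every $3$-cycle with an edge on a plain face bounds a face.
\item Suppose that three inner faces, one of them plain, have no common vertex but meet pairwise in vertices $a,b,c$. Then $abc$ bounds a face adjacent to all three.
\item Suppose that distinct inner faces $F_1,F_3$ are adjacent to an inner face $F_2$, and that one of the three is plain. Then every common vertex of $F_1$ and $F_3$ lies on $F_2$, and $F_1,F_3$ are not adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
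A noose violating (a) bounds a piece smaller than $H$, which is trivial. Every face that it crosses then belongs to or is adjacent to a special island, so it is not plain by Lemma~\ref{special}. Parts (b) and (c) follow from (a).

For (d), consider the two edges shared with $F_2$. If they have a common end $a$, then a second common vertex of $F_1$ and $F_3$ would make $a$ a $3$-vertex incident only with inner faces, by Lemma~\ref{two}. If they are disjoint, choose one end of each so that the two are not consecutive on $F_2$. A common vertex of $F_1$ and $F_3$ then contradicts (c).
\end{proof}

\section{Structure of islands}\label{sec:isl}

A \emph{disc} $M$ is a union of inner faces homeomorphic to a closed disc. Its \emph{order} is its number of vertices, and $\partial M$ is its boundary cycle. Its vertices off $\partial M$ are \emph{internal}. A \emph{chord} is an edge of $M$ that is not on $\partial M$ but has both ends on it. A disc is \emph{plain} if its faces are plain and short. A face not in $M$ \emph{closes} $M$ if it meets $M$ in a path containing all vertices of that face.

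A \emph{polygon} is a disc without internal vertices. Its faces form a tree under adjacency, so we can speak of its \emph{leaves}. By Lemma~\ref{three}(d), three faces in a row form a polygon if one of them is plain. So does a plain face together with any of its inner neighbors. We use these two facts without further mention.

A word such as $QTTQ$ denotes a polygon whose faces form a path, with $T$ for a $3$-face and $Q$ for a $4$-face. A \emph{crown} is a $4$-face with a $3$-face on each edge, and a \emph{tripod} is a $3$-face with a $4$-face on each edge. An island is \emph{heavy} if it contains $TT$ or $TQT$, and \emph{light} otherwise. We use the same words for its faces. A $3$-face is \emph{lone} if it is an island by itself.

\begin{lemma}\label{span}
Every plain disc $M$ of order at most $8$ contains a polygon $\Pi$ on all its vertices, and if $\Pi\ne M$ then some face of $M$ closes $\Pi$. If $M$ has order at most $7$, then any prescribed edge of $\partial M$ can be kept on $\partial\Pi$.
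\end{lemma}

\begin{proof}
Let $X$ be a component of the graph induced by the internal vertices. By Lemma~\ref{three}(a), $X$ has at least four neighbors on $\partial M$, and they divide $\partial M$ into at least four paths. By counting vertices, one of these paths is a single edge, different from the prescribed edge if there is one. The face of $M$ on this edge has all its other vertices in $X$. Delete this face and repeat. The last face deleted closes $\Pi$.
\end{proof}

\begin{lemma}\label{poly}
Let $\Pi$ be a plain polygon.
\begin{enumerate}[(a)]
\item If $\Pi$ has order $7$ and is not $QTQ$, then $\partial\Pi$ is rich.
\item If $\Pi$ has order $8$ or $9$, then it is a crown, a tripod, $QQQ$, $QTTQ$, $QTQQ$ or $QTTTQ$.
\item If $\Pi$ has order $8$ or $9$, then no short face closes it.
\end{enumerate}
\end{lemma}

\begin{proof}
A subpolygon of order $i$ has an edge on $\partial\Pi$ unless $\Pi$ has order at least $2i$.

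(a) Some leaf of $\Pi$ is a $3$-face, and deleting it leaves a subpolygon of order $6$. There are also subpolygons of orders $4$ and $5$. All of these have edges on $\partial\Pi$.

(b) The polygons listed, other than the crown, are exactly those whose leaves are all $4$-faces. So suppose that a $3$-face $T'$ is a leaf, and let $\Pi'$ be obtained by deleting it.

Let $\Pi$ have order $8$. If $\Pi'$ is $QTQ$, then $T'$ and two faces of $\Pi'$ form a polygon of order $6$ with an edge on $\partial\Pi'$. By this and (a), $\partial\Pi'$ is always rich, and $\Pi$ has subpolygons of all orders. So $\partial\Pi$ is also rich, unless no subpolygon of order $4$ has an edge on it. This happens only for the crown.

Let $\Pi$ have order $9$, so that $\Pi'$ is a crown, $QQQ$ or $QTTQ$. If $\Pi'$ is a crown, deleting another leaf instead contradicts the previous case. Otherwise $\Pi$ has subpolygons of orders $3,\dots,7$ with edges on $\partial\Pi'$, and the one of order $7$ can be chosen with $T'$ as a leaf. Its boundary and $\partial\Pi'$ are rich.

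(c) Let a short face $F$ close $\Pi$. Each internal vertex of $\Pi\cup F$ lies on at least two chords of $\Pi$.

Suppose that $F$ is a $4$-face. Then there are two such vertices, consecutive on $\partial\Pi$. Among the polygons in (b), this is possible only for $QTTTQ$. Now the first $4$-face, $F$, and the last two $3$-faces form a polygon $QQTT$, contrary to (b).

So $F$ is a $3$-face. Both $C=\partial\Pi$ and $C'=\partial(\Pi\cup F)$ contain an edge of $F$. If $\Pi$ is a crown, then $F$ and a leaf form a $4$-cycle adjacent to $C$. So $C$ is rich, and (a) gives a rich $7$-cycle.

Otherwise, each leaf is a $4$-face with an edge whose ends have degree $2$ in $\Pi$, and these edges lie on both $C$ and $C'$. Between them, they lie on cycles of lengths $4$, $5$, $6$, and also $7$ if $\Pi$ has order $9$. These cycles bound subpolygons, with two exceptions. For $QQQ$, the $5$-cycle is formed by $F$ and a leaf. For the tripod, the $6$-cycle bounds the four faces at the internal vertex of $\Pi\cup F$. So $C'$ is rich, and if $\Pi$ has order $8$ then so is $C$. If $\Pi$ has order $9$, then (a) gives a rich $7$-cycle, except for the tripod. There we use the boundary of the polygon $QTQ$ at the internal vertex.
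\end{proof}

\begin{lemma}\label{contact}
Let $M$ be a plain disc that no $3$-face closes, and let $g$ be an inner face outside $M$. If $a$ and $u$ lie in different components of $g\cap M$, then no vertex shares a face of $M$ with each of $a$ and $u$.
\end{lemma}

\begin{proof}
Suppose that $F_1\ni a,m$ and $F_2\ni m,u$ are faces of $M$. By Lemma~\ref{two}, $F_1\ne F_2$ and no vertex lies on all of $g,F_1,F_2$. By Lemma~\ref{three}(c), $amu$ is a face adjacent to these three. The edge $au$ is not in $M$, so this face closes $M$.
\end{proof}

A \emph{ring} is a union of short faces consisting of a polygon with boundary $a_1b_1c_1c_2b_2a_2$ and chord $b_1b_2$ (and possibly other chords), together with two $3$-faces $ua_1a_2$ and $uc_1c_2$. Its \emph{holes} are the two regions bounded by the cycles $ua_ib_ic_i$.

\begin{lemma}\label{size}
A heavy plain island $K$ is a disc of order at most $7$, a ring, a crown, $QTTQ$ or $QTTTQ$.
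\end{lemma}

\begin{proof}
Suppose first that $K$ contains a ring. The edge $c_1c_2$, and by symmetry $a_1a_2$, lies on cycles of lengths $3,\dots,7$. Consider an adjacent short face with a vertex outside the ring. It gives a path of length $2$ between two vertices of a hole, or a path of length $3$ between two consecutive ones. Up to symmetry, one of the paths
\begin{gather*}
uc_2c_1b_1b_2a_2a_1,\quad a_1a_2uc_1c_2b_2b_1,\quad ua_1a_2b_2c_2c_1b_1,\quad a_1b_1b_2a_2uc_2c_1,\\
uc_1c_2b_2a_2a_1,\quad a_1uc_1c_2b_2b_1
\end{gather*}
completes it to an $8$-cycle, so $c_1c_2$ is full. Hence there is no such face. By Lemma~\ref{three}(b), $K$ is the ring itself, or is a disc of order $7$ obtained by filling a hole. From now on we assume that $K$ contains no ring.

\medskip
\noindent\textbf{Claim.} \emph{Let $M\subseteq K$ be a disc of order at most $7$ that no $3$-face closes. Then every adjacent short face $F$ meets $M$ in a path.}

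Suppose not. By Lemma~\ref{contact}, we have $\partial M=x_1\dots x_7$, and $F\cap M$ consists of the edge $x_1x_2$ and the vertex $u=x_5$. By the same lemma, $x_4ux_6$ is a face and $x_3x_7$ is a chord. Rename the edges $x_4x_6$, $x_3x_7$, $x_2x_1$ as $a_1a_2$, $b_1b_2$, $c_1c_2$. As there is no ring, $F$ is a $4$-face, say $c_1c_2yu$. Then $a_1a_2$ is full, by the cycles
\[a_1a_2u,\quad a_1a_2b_2b_1,\quad a_1a_2uc_1b_1,\quad a_1a_2b_2c_2c_1b_1,\quad a_1a_2uyc_2b_2b_1,\quad a_1a_2b_2b_1c_1c_2yu.\]
This proves the claim.
\medskip

For $M$ and $F$ as in the claim, $M\cup F$ is a disc. If it has order $8$ or $9$, then it is a polygon by Lemmas~\ref{span} and~\ref{poly}(c). (For order $9$, prescribe the edge that $M$ shares with $F$.) Apply this to a maximal disc $M\subseteq K$ of order at most $7$ that contains $TT$ or $TQT$. Either $K=M$, or by Lemma~\ref{poly}(b), $K$ contains a polygon $E$ that is a crown, $QTTQ$ or $QTTTQ$.

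Suppose that a short face $F$ outside $E$ is adjacent to $E$. Delete a leaf from $E$ so that the remaining polygon $M$ is still adjacent to $F$. No short face closes $M$, since it would also close $E$. We also note that, by Lemma~\ref{poly}(b),
\begin{equation}\label{star}
\text{no plain $3$-face is adjacent to two $4$-faces and a $3$-face.}
\end{equation}

Let $E$ be $QTTQ$. If $F$ is a $3$-face, then $M\cup F$ is a polygon of order $7$. If $F$ is a $4$-face, then by \eqref{star} it is adjacent to a $4$-face of $E$, and it lies in a polygon $TQQ$ with two faces of $E$. In either case Lemma~\ref{poly}(a) gives a rich $7$-cycle adjacent to $\partial E$. So $\partial E$ is rich too, a contradiction.

Let $E$ be a crown or $QTTTQ$. Then $M\cup F$ is a polygon of order $8$ or $9$ with at least three $3$-faces. If it is a crown, then $F$ is the deleted leaf, which is absurd. If it is $QTTTQ$, then $F$ and the deleted leaf violate \eqref{star}. Therefore $K=E$.
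\end{proof}

\begin{lemma}\label{five}
Let $g$ be an inner $5$-face.
\begin{enumerate}[(a)]
\item $g$ is not adjacent to both a $3$-face and a $4$-face.
\item $g$ is not adjacent to a heavy $4$-face.
\item If $g$ is adjacent to a $3$-face $T$ that is not lone, then $g$ is adjacent to at most one other $3$-face $T'$. Moreover, $T$ and $T'$ lie in the same island and on consecutive edges of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $T$ and $Q$ were such faces, then $\partial(g\cup Q)$ and $\partial(g\cup Q\cup T)$ would be rich.

(b) Let $g$ be adjacent to a $4$-face $Q$ of a heavy island $K$, which is plain by Lemma~\ref{special}. We claim that $Q$ lies in a polygon $TTQ$ or $TQT$. This is clear unless $K$ is a disc of order at most $7$. In that case, take a polygon from Lemma~\ref{span} that keeps the edge shared by $g$ and $Q$. The claim is clear if $Q$ is its only $4$-face. Otherwise, since $K$ is heavy, the polygon has three faces and is closed by a $3$-face. Then $K$ consists of two $3$-faces and two $4$-faces around a vertex, and the claim holds again. Let $T$ be a $3$-face adjacent to $Q$ in this polygon of order $6$. Then $\partial(g\cup Q)$ and $\partial(g\cup Q\cup T)$ are rich.

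(c) Let $F$ be a short face adjacent to $T$, and let $T'$ be another $3$-face adjacent to $g$. Then $\partial(g\cup T\cup T')$ is a rich $7$-cycle. If $F$ is a $4$-face, then $\partial(g\cup T\cup F)$ is a rich $8$-cycle. So $F$ is a $3$-face. Its vertex off $T$ lies on $T'$, since otherwise $\partial(g\cup T\cup T'\cup F)$ is a rich $8$-cycle.

Let $p$ be the common vertex of $F$ and $g$. If $p\notin T'$, then $T'$ contains a vertex of $g$ not consecutive to $p$, contrary to Lemma~\ref{three}(c). So $p\in T'$, and $F$ is adjacent to $T'$. Finally, three edges of a $5$-face cannot be pairwise consecutive.
\end{proof}

\begin{lemma}\label{tri}
Let $K$ be a plain island that is a disc of order $m\in\{5,6,7\}$ and has only $3$-faces. Let $g$ be an adjacent inner face.
\begin{enumerate}[(a)]
\item If $m\ge6$, then $d(g)\ge7$. If in addition $K$ has exactly four ports, then $d(g)\ge m+2$.
\item Let $K$ consist of three faces $vab$, $vbc$, $vcd$, where $v$ is the only non-port. If $g$ contains $v$, then $d(g)\ne6$. If $g$ contains $bc$, then $d(g)\ne5$. If $g$ contains $ab$ or $cd$, then $d(g)\ge7$.
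\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{span}, every edge of $\partial K$ lies on cycles of all lengths $3,\dots,m$. In particular, if $m=7$ then $d(g)\ne8$.

\textbf{Case 1:} $g$ contains a non-port $v$ of $K$.

Let $T_1,\dots,T_k$ be the $3$-faces at $v$ in order, where $k\ge3$, and let $e$ be the edge shared by $g$ and $T_k$. Then $e$ lies on $\partial g$, $\partial(g\cup T_1)$ and $\partial(g\cup T_1\cup T_2)$. So $e$ is full if $d(g)=6$, or if $d(g)=7$ and $m\ge6$.

Let $d(g)=5$ and $m\ge6$. If $k\ge4$, then adding $T_3$ gives an $8$-cycle through $e$. If $k=3$, then by symmetry a further face of $K$ is adjacent to $T_1$ or $T_2$. Its third vertex is not a neighbor of $v$ by Lemma~\ref{three}(b), and it is not on $g$ by Lemmas~\ref{contact} and~\ref{five}(c). Adding this face gives an $8$-cycle through $e$. So $e$ is full again.

\textbf{Case 2:} $g$ contains no non-port of $K$.

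Let $pq$ be a common edge, let $T=pqr$ be its face in $K$, and let $\Pi$ be a polygon from Lemma~\ref{span} that keeps $pq$. By Lemma~\ref{contact}, $g$ contains no other vertex within distance $2$ of $p$ or $q$ in $K$.

If $d(g)=5$, take subpolygons $B_2\subset B_3$ of $\Pi$ that contain $T$ and have two and three faces. Then $\partial(g\cup B_2)$ and $\partial(g\cup B_3)$ are rich.

Let $d(g)=6$, and suppose that $m\ge6$ or that $pq$ is $ab$ or $cd$ in (b). After possibly exchanging $p$ and $q$, the polygon $\Pi$ has at least two faces beyond $qr$. Let $T'$ be the first of them. Then $pr$ lies on cycles of lengths $3,4,5$, so $\partial(g\cup T)$ and $\partial(g\cup T\cup T')$ are rich.

Finally, let $d(g)=7$ and $m\ge6$, and let $K$ have four ports. Suppose that $pr$ and $qr$ are both chords. By Lemma~\ref{three}(a), each of the two parts they cut off contains a further port, and neither contains a non-port other than $r$. Then $m=5$, a contradiction. So we may assume that $pr$ lies on $\partial K$ or that $r$ is internal. In either case $pr$ is on the boundary of a plain disc of $3$-faces of order $m$, and hence on cycles of lengths $3,\dots,6$. So $\partial g$ and $\partial(g\cup T)$ are rich.
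\end{proof}

We now turn to reducible configurations. A \emph{sector} at a vertex is a maximal sequence of consecutive short faces around it. A \emph{side} of a disc island is a path of its boundary between consecutive ports. The sides of a gadget $K$ have length $1$ or $2$. Let $r(K)$ be the number of sides of length $2$, and let $\nu_K(v)$ be the number of these at a port $v$.

We mark certain ports of gadgets as \emph{tips}. A port $v$ of a heavy island $K$ is \emph{weak} if it is not an anchor, it has only one sector in $K$, and its edges outside $K$ are either a single edge or exactly its edges in one gadget of which it is a tip.

Initially, the tips of a gadget $K$ are its ports with $\nu_K=2$. We then repeat the following step for as long as possible. Take a gadget $K$ with $r(K)=1$ that has no tip and whose port with $\nu_K=0$ is weak, and mark one of its other two ports as a tip. Since $H$ is $2$-connected, we can and do choose this tip so that it is not an anchor with all its edges in $K$.

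A vertex of a heavy island $K$ is \emph{low} if it is a non-port of degree $4$, or a weak port with $d_K(v)=3$.

\begin{lemma}\label{reduce}
The following are true.
\begin{enumerate}[(a)]
\item A tip of a gadget that is not an anchor has at least three edges outside that gadget.
\item A gadget $K$ has at most one weak port, and this port has $\nu_K=0$.
\item Let $K$ be a heavy island that is not a gadget. The vertex set of any theta in $K$ formed by low vertices induces $K_4$. If $K$ is plain, then there is no such theta.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G^\circ$ be obtained from $G$ by deleting the non-ports of all gadgets. Let $U$ be a set of non-anchors of $H$ that is connected in $G^\circ$. Assign each gadget meeting $U$ to at least one of its ports in $U$. The \emph{load} of $v\in U$ is its degree in $G^\circ$ plus the number of gadgets assigned to it.

Suppose that all loads are at most $4$. By minimality, color $G$ without $U$ and without the non-ports of these gadgets. By Lemma~\ref{small}, deleting one color at its assigned port ensures that the coloring will extend into a gadget. So Lemma~\ref{degree} shows that
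\begin{equation}\label{load}
\text{all loads equal $4$, and every block of $G^\circ[U]$ is a cycle or a complete graph.}
\end{equation}

If $v\in U$ is a tip of a gadget $K$, we can arrange that $K$ contributes only $1$ to the load of $v$. If $\nu_K(v)=2$, assign $K$ to $v$. Otherwise, $v$ has just one neighbor in $K\cap G^\circ$, namely the port $z$ with $\nu_K(z)=0$, which was weak when $v$ was marked. Add $z$ to $U$ and assign $K$ to $z$, so that $K$ contributes $3$ to its load. The remaining edges at $z$ are a single edge, or they lie in a gadget of which $z$ was a tip before $v$ was marked. In the latter case repeat the step at $z$. The process stops, and every added vertex has load at most $4$. In each application below, the vertices we start from have no gadget with $r=1$ and $\nu=0$, so they are never added again.

For (a), start from a tip $v$ with at most two other edges, and assign any other gadget at $v$ to $v$. Then $v$ has load at most $3$, contrary to \eqref{load}.

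For (b), start from a weak port $v$ with $\nu_K(v)\ge1$ and assign $K$ to $v$. Again $v$ has load at most $3$. If $K$ has two weak ports, then $r(K)=0$ and they are adjacent. Start from both and assign $K$ to one of them. Their loads are $4$ and $3$, contrary to \eqref{load}.

For (c), start from the vertices of the theta, which all get load $4$, and apply \eqref{load}. If $K$ is plain, then by Lemma~\ref{three}(b) all four triangles of the $K_4$ would bound faces, which is impossible.
\end{proof}

By Lemma~\ref{reduce}(a), a vertex of degree $2$ in a heavy island is a port that is not weak. We call such a vertex a \emph{corner}. Every polygon with more than one face has at least two corners.

\section{Proof of Theorem~\ref{strong}}\label{sec:dis}

Give each vertex and inner face $x$ of $H$ the initial charge $\mu(x)=d(x)-4$, and let $\mu(D)=d(D)+4$. By Euler's formula the charges sum to $0$. The faces of each heavy island pool their charge. We shall show that all final charges $\mu^*$ are nonnegative and that $\mu^*(D)>0$.

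The \emph{rate} $\rho(g)$ of an inner long face $g$ is $\frac13,\frac13,\frac37,\frac12$ if $d(g)=5,6,7,8$, respectively, and $\frac59$ if $d(g)\ge9$. We also let $\rho(D)=\frac59$. The rate of a boundary edge of an island is that of its long face. If $v$ is a weak port or a tip of $K$, its rate $\rho_K(v)$ is the average of the rates of the two boundary edges of $K$ at $v$.

An edge is \emph{free} if it is on no short face. A vertex is \emph{big} if it is an anchor or a $5^+$-vertex. An inner $5$-face is \emph{poor} if it has no big vertex and is adjacent to at least four lone $3$-faces. The discharging rules are as follows.

\begin{enumerate}[(R1)]
\item Through each edge, a long face $g$ gives $\rho(g)$ to a heavy face, $\frac13$ to a light $3$-face, and $\frac15$ to a light $4$-face. A light $4$-face gives $\frac13$ to each adjacent $3$-face.
\item A non-port $v$ of a heavy island $K$ gives $d(v)-4$ to $K$. A port of $K$ gives $k-1$ to $K$ for each of its sectors in $K$, where $k$ is the number of faces in the sector.
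\item A heavy island $K$ gives $1-\rho_K(v)$ to each weak port $v$. If $v$ has a single edge outside $K$, then each face $g$ on that edge gives $\frac12\rho(g)$ to $v$. A tip $v$ of a gadget $K$ gives $1-\rho_K(v)$ to $K$.
\item A big vertex gives $\frac23$ to each inner $5$- or $6$-face that lies between two lone $3$-faces at that vertex. Suppose that $uv$ is a free edge of an inner $5$-face $g$, and that both neighboring edges of $g$ are on lone $3$-faces. If $uv$ has a big end, then its big ends give $g$ a total of $\frac13$, in equal shares.
\item If a vertex $v$ of a poor face $g$ lies on two lone $3$-faces adjacent to $g$, then the fourth face at $v$ gives $\frac16$ to $g$.
\item $D$ gives $2$ to each anchor, and a further $\frac49$ to each anchor that is a tip of a gadget containing all its edges.
\end{enumerate}

\medskip
We first check the vertices. A non-port of an island ends with nonnegative charge. Let $v$ be any other vertex. Let $s$ be its number of sectors, and let $\varphi$ be its number of free edges, increased by $2$ if $v$ is an anchor. After (R2) and (R6), $v$ has at least $2s+\varphi-4$.

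Under (R3), $v$ gives at most $\frac12$ to each gadget. Under (R4), it gives at most $\frac13$ for each free edge next to a lone $3$-face. Indeed, if both faces on a free edge qualify, then both its ends are big. So the payments of $v$ under (R3) and (R4) total at most
\[\tfrac23s+\tfrac13\varphi\ \text{ if } s\ge3,\qquad \varphi\ \text{ if } s=2\text{ and }\varphi\ge1,\qquad \tfrac23\ \text{ if } s=1\text{ and }\varphi\ge3.\]
In these cases $\mu^*(v)\ge0$.

In the remaining cases $v$ gives nothing under (R4). If $v$ is not a tip, then its charge after (R2) and (R6) is negative only if it is a weak port with a single outside edge. Its charge is then $-1$, and it gets $1$ by (R3). If $v$ is a tip and an anchor, then all its edges are in the gadget, and (R6) covers its payment of $\frac49$. If $v$ is a tip and not an anchor, then by Lemma~\ref{reduce}(a) we have $s=2$ and $\varphi=0$, and its other sector has at least two faces. If that sector is light, then $v$ has kept at least $1$. If it is heavy, then $v$ is a weak port of its island. By Lemma~\ref{reduce}(b), $v$ is not a tip of that island, so it receives exactly what it pays.

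\medskip
Next we check the light faces. A light $3$-face gets $\frac13$ through each edge. A light $4$-face is adjacent to at most one $3$-face. If it is adjacent to one, then by Lemma~\ref{poly}(b) it is adjacent to at most one $4$-face, so it gets at least $\frac25>\frac13$.

\medskip
Now we check the long faces. In (R5), let $a,a'$ be the neighbors of $v$ on the paying face. Both are big, since otherwise the poor face and a lone $3$-face form a theta on six $4$-vertices. So the paying face is not poor, and the edges $va,va'$ are involved in no other payment under (R5).

Let $g$ be $D$ or a $6^+$-face. Under (R1) and (R3) it gives at most $\rho(g)$ per edge, and $d(g)-4\ge\rho(g)d(g)$ if $g\ne D$. If $g$ is $D$ or a $7^+$-face and pays at $v$ under (R5), then it saves at least $2(\frac37-\frac13)>\frac16$ on $va$ and $va'$. So it gives at most $\rho(g)$ per edge in total.

Let $g$ be an inner $6$-face that pays at $v$, and let $T,T'$ be the lone $3$-faces at $v$. If another edge of $g$ lies on a $4$-cycle, then $\partial(g\cup T)$ and $\partial(g\cup T\cup T')$ are rich; the poor face supplies the $5$-cycle. If $g$ is adjacent to a $3$-face $T''$ that is adjacent to a $4$-face, then $\partial(g\cup T'')$ and $\partial(g\cup T''\cup T)$ are rich. So every short face adjacent to $g$ is lone. If the other edge of $g$ at $a$ is on a lone $3$-face, then $a$ gives $\frac23$ to $g$, which is needed for at most two payments. If that edge is free, then $g$ saves the $\frac16$ that (R3) could have sent to $a$. Thus $\mu^*(g)\ge0$.

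Let $g$ be an inner $5$-face. We use Lemma~\ref{five}. If $g$ is adjacent to no $3$-face, it gives at most $5\cdot\frac15$. If it is adjacent to a $3$-face that is not lone, it gives at most $2\cdot\frac13+2\cdot\frac16$. Otherwise its short neighbors are $\tau\ge1$ lone $3$-faces, and it has $1-\frac\tau3$ after (R1)--(R3).

Suppose that $g$ makes no payment under (R5). We may assume that $\tau\ge4$. If $g$ has a big vertex, then by (R4) it gets at least $\frac13$ when $\tau=4$ and at least $\frac23$ when $\tau=5$. Otherwise $g$ is poor, and by (R5) it gets $\frac12$ or $\frac56$, respectively.

Suppose that $g$ pays under (R5), say at $v$. It pays at most twice, so it gives at most $\frac13$. This is affordable if $\tau=2$. If $\tau\ge3$, then $g$ gets at least $\frac23$ from $a$ and $a'$ by (R4), and it gets $\frac43$ from them if $\tau=5$. In all cases $\mu^*(g)\ge0$.

\medskip
We now check a heavy island $K$. Suppose first that $K$ is a ring. Each hole contains a vertex, so the six vertices $a_i,b_i,c_i$ are ports by Lemma~\ref{three}(a). By Euler's formula, the faces of $K$ and the numbers $d_K(v)-4$ contribute $-8$ in total. Each of the six ports contributes at least $2-\frac23$ more, and the boundary edges bring at least $\frac83$. So $\mu^*(K)>0$.

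Otherwise $K$ is a disc. Let $b$ be its boundary length, $t$ its number of ports, $p$ its number of weak ports, and $n=b-t$. Call the $b$ boundary edges and the $p$ weak ports its \emph{units}. The faces of $K$ and the numbers $d_K(v)-4$ contribute $-4-b$ in total, so
\begin{equation}\label{charge}
\mu^*(K)=2t-4-\sum_{\text{units}}(1-\text{rate})+\sum_{\text{tips }v}(1-\rho_K(v)).
\end{equation}
All rates are at least $\frac13$. Therefore
\begin{equation}\label{easy}
\mu^*(K)\ge0\quad\text{whenever}\quad n+p\le 2t-6.
\end{equation}
Note also that $n+p$ is at most $b$ minus the number of corners.

\textbf{Case 1:} $K$ is special.

Let $K$ be a gadget with $\ell$ tips, and let $r=r(K)$. Then $b=3+r$, and all rates are at least $\frac12$. The payment of a tip, together with half of the excess over $\frac12$ of the rates of its two edges, equals $\frac12$. So \eqref{charge} gives $\mu^*(K)\ge\frac12(1-r-p+\ell)$. We apply Lemma~\ref{reduce}(b). If $r=0$, then $p\le1$. If $r=1$, then $p\le\ell$. If $r=2$, then $p=0$ and $\ell=1$. If $r=3$, then $p=0$ and $\ell=3$. Thus $\mu^*(K)\ge0$.

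Let $K$ be as in Lemma~\ref{special}(b). Then $b\le6$, the vertex $w$ is a corner, and so is $z$ if $b=6$. Hence there are at most eight units, which suffices when all rates are at least $\frac12$. In the case with a $4$-face, $x$ is not weak unless $xz$ is an edge, since otherwise $x,x',y',z'$ induce a diamond of low vertices. The same holds for $y$. So there are at most seven units, of rate at least $\frac37$, and $\mu^*(K)\ge0$.

\textbf{Case 2:} $K$ is a crown, $QTTQ$ or $QTTTQ$.

There are at least four corners, and each non-port lies on two chords. So \eqref{easy} applies, unless $K$ is a crown with $t=4$. In that case each boundary edge is incident with a non-port $v$, whose faces are $T_1,Q,T_2$ and a long face $g$.

If $g$ is inner and $d(g)\le7$, then one of $\partial(g\cup T_1\cup Q)$, $\partial(g\cup T_1\cup T_2)$ and $\partial(g\cup T_1)$ is an $8$-cycle. It contains an edge of $Q$, and it contains the edge of $T_1$ opposite $v$, which lies on cycles of lengths $3,5,6,7$. So it is rich. Lemma~\ref{poly}(a) gives a rich $7$-cycle, a contradiction. Hence the eight units have rate at least $\frac12$, and $\mu^*(K)\ge0$.

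\smallskip
By Lemma~\ref{size}, we may now assume that $K$ is a plain disc of order $m\le7$. Then $t\ge4$, since otherwise $K$ would be a small piece. If $t\ge6$, then $n+p\le6$ and \eqref{easy} applies. Note that $K$ has $3m-3-b$ edges if it has only $3$-faces, and fewer otherwise.

\textbf{Case 3:} $t=5$.

By \eqref{easy}, assume that $n+p\ge5$. If $b=6$, then there is at most one internal vertex, so the non-port on $\partial K$ lies on a chord and $K$ has a corner. If $b=7$, then $K$ has at least two corners. So $(b,p)$ is $(5,5)$, $(6,4)$ or $(7,3)$. There are ten units, and $K$ has exactly $b-5$ corners. It follows that $m\ge6$, and that $m=7$ if $b\ge6$. If $K$ has only $3$-faces, then Lemma~\ref{tri}(a) gives $\mu^*(K)\ge6-10\cdot\frac47>0$.

Suppose that $K$ has a $4$-face. If $b=7$, then there are at most three chords, and two vertices lie on two chords each. This leaves three corners, a contradiction. If $b=6$, then the degree sum of $K$ is at most $22$. So the six vertices other than the corner are low, and they span nine edges. If $b=5$ and $m=6$, then the degree sum is at most $18$ and at least $19$, which is absurd. If $b=5$ and $m=7$, then the degree sum is at most $24$, and the two internal vertices have at least six edges to the ports. So all vertices are low except one port of degree $4$, and the low vertices span eight edges. A graph with six vertices and at least eight edges contains a theta, contrary to Lemma~\ref{reduce}(c).

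\textbf{Case 4:} $t=4$ and $K$ has only $3$-faces.

Let $m\ge6$. If $b=m$, then $p\le2$. If $b=m-1$ and $p=4$, then the degree sum is $4(m-4)+12$. So all vertices are low, contrary to Lemma~\ref{reduce}(c). Hence there are at most $m+2$ units. By Lemma~\ref{tri}(a) they have rate at least $1-\frac4{m+2}$, so $\mu^*(K)\ge0$.

If $m=4$, or if $K$ is a wheel with four spokes, then $n=0$. Also $p\le2$, using Lemma~\ref{reduce}(c) for the wheel. So \eqref{easy} applies.

It remains to consider $K$ as in Lemma~\ref{tri}(b), with both middle ports weak. Write $v$ for the non-port and $v_1,v_2,v_3,v_4$ for the ports in order. Let $g_0$ be the long face at $v$, and let $g_i$ be the long face on $v_iv_{i+1}$ for $i=1,2,3$. By \eqref{charge}, we need
\[\Sigma:=2\rho(g_0)+2\rho(g_2)+\tfrac32\rho(g_1)+\tfrac32\rho(g_3)\ge3.\]
This holds if all four rates are at least $\frac37$. By Lemma~\ref{tri}(b), the only other possibilities are that $g_0$ is an inner $5$-face or that $g_2$ is an inner $6$-face. Let $T=vv_1v_2$.

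Suppose that $g_0$ is a $5$-face. Then $vv_1$ and $v_1v_2$ lie on cycles of lengths $3,\dots,7$. So $g_1$ is not an inner $7$- or $8$-face, since otherwise $\partial(g_1\cup T)$ or $\partial g_1$ is a rich $8$-cycle. The same holds for $g_3$, and $\Sigma\ge\frac43+\frac53=3$.

Suppose instead that $\rho(g_0)\ge\frac37$ and $g_2$ is a $6$-face. Then $g_2$ is not adjacent to a gadget, so $v_2$ has a single edge outside $K$, which is shared by $g_1$ and $g_2$. If $g_1$ were an inner $7$-face, then $\partial g_1$ and $\partial(g_1\cup T)$ would be rich. The same holds for $g_3$, so $\Sigma\ge\frac67+\frac23+\frac32>3$.

\textbf{Case 5:} $t=4$ and $K$ has a $4$-face.

Let $X$ be the set of non-ports, so $1\le|X|\le3$. By Lemma~\ref{three}(a), no chord joins opposite ports. Join the ends of each side of length at least $2$ by an auxiliary edge. Euler's formula then shows that at most $3|X|$ edges are incident with $X$, while at least $4|X|-|E(K[X])|$ are. So $X$ is a triangle $uvw$ of $4$-vertices, and the augmented graph has just one inner face that is not a $3$-face. By Lemma~\ref{three}(a), all four ports have neighbors in $X$. We can therefore name the ports $p_1,\dots,p_4$ so that $wp_1p_2$, $up_2p_3$, $vp_4p_1$, $wup_2$ and $wvp_1$ are $3$-faces of the augmented graph and $up_3p_4v$ is its $4$-face.

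Let $k$ of the edges $p_1p_2,p_2p_3,p_4p_1$ belong to $K$, so $b=7-k$. By Lemma~\ref{reduce}(c), neither $p_1$ nor $p_2$ is low, and $p_3,p_4$ are not both low. It follows that $p\le k$, so there are at most seven units. It remains to exclude an adjacent inner $5$- or $6$-face $g$.

By Lemma~\ref{contact}, such a face meets $K$ in exactly one side. The rest of its boundary is a path $R$ of length $3$, $4$ or $5$, and of length $4$ or $5$ if the side is $p_3p_4$. Up to symmetry, $R$ is completed to an $8$-cycle by one of the paths
\begin{gather*}
p_2wvp_1,\quad p_2uwvp_1,\quad p_2up_3p_4vp_1,\qquad p_2wup_3,\quad p_2wvup_3,\quad p_2wp_1vup_3,\\
p_3uvp_4,\quad p_3uwvp_4.
\end{gather*}
The edges $p_2u$ and $p_2w$ lie on cycles of lengths $3,\dots,7$, and $p_3u$ lies on cycles of lengths $4,\dots,7$. Also, the last two paths contain edges of $uvw$. So the $8$-cycle is rich, as is a $7$-cycle through $p_2u$, a contradiction. Hence $\mu^*(K)\ge4-7\cdot\frac47=0$.

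\medskip
Finally, we check $D$. Let $k\le3$ be the number of anchors that get the extra $\frac49$ under (R6). By our choice of tips, such an anchor $v$ has $\nu_K(v)=2$ in its gadget $K$, and both sides of $K$ at $v$ lie on $D$. Since $H\ne K$, the other two ports of $K$ are not both anchors. So one of the two paths of $D$ from $v$ to the next anchor has length at least $3$. Hence $d(D)\ge6+\lceil k/2\rceil\ge5+k$, and
\[\mu^*(D)\ge d(D)+4-\tfrac59d(D)-6-\tfrac49k=\tfrac49\bigl(d(D)-k\bigr)-2\ge\tfrac29>0.\]
The final charges therefore have a positive sum, a contradiction. This proves Theorem~\ref{strong}.

\begin{proof}[\bf Proof of Theorems~\ref{main1} and~\ref{main2} using Theorem~\ref{strong}]
If $j\in\{7,8\}$ and no $i$-cycle is adjacent to a $j$-cycle, then there is no rich $j$-cycle, so Theorem~\ref{strong} applies. The cases $j\le6$ of Theorem~\ref{main1} follow from Theorem~\ref{known2}. Corollary~\ref{cor} is immediate.
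\end{proof}

\end{document}
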